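\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{i\partial\overline{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp asymptotics on complex hyperbolic cusps]{A short proof of the sharp asymptotics of K\"ahler-Einstein metrics on complex hyperbolic cusps}
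\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\omega$ be a complete K\"ahler-Einstein metric with ${\rm Ric}(\omega)=-\omega$ on a punctured neighborhood of the zero section of a negative line bundle over a complex torus. Fu, Hein and Jiang showed that $\omega$ approaches a complex hyperbolic cusp metric at an explicit doubly exponential rate. We give a short proof of their theorem, with the same exponent and the same polynomial factor. The comparison principle selects the limiting cusp, and one integration by parts gives the rate. No asymptotic expansion or inverse of the linearized operator is needed. We also show that the rate is attained by a solution of the nonlinear equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background and main result}

Up to finite covers, the ends of finite-volume quotients of complex hyperbolic space $\C H^n$, $n\geq 2$, have the following description. Take a negative holomorphic line bundle $L$ over a complex torus $D$ of dimension $n-1$, and a Hermitian metric $h$ on $L$ for which the curvature form $\omega_D$ of $h^{-1}$ is a flat K\"ahler form. Regard $h$ as the squared length function on the total space of $L$, and on $\{0<h<1\}$ put
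\begin{equation}
\sigma:=-\log h,\qquad x:=\frac1\sigma,\qquad \omega_h:=-(n+1)\ddbar\log\sigma.
\end{equation}
The metric $\omega_h$ is complex hyperbolic, satisfies ${\rm Ric}(\omega_h)=-\omega_h$, and has a cusp at the zero section $D\subset L$. We write $\lambda_1$ for the smallest positive eigenvalue of the operator $-\tr_{\omega_D}\ddbar$ on $D$.

Datar-Fu-Song \cite{DFS} constructed many other complete K\"ahler-Einstein metrics on this end, and proved that every such metric is asymptotic to $\omega_h$. The exact rate was found by Fu-Hein-Jiang \cite{FHJ}; see \cite{FHJ2,Zhou} for later uses of their result. The purpose of this paper is to give a simpler proof of it.

\begin{mtheorem}[Fu-Hein-Jiang \cite{FHJ}]
Suppose that $U\subset L$ is a closed tubular neighborhood of $D$ and that $\omega$ is a complete K\"ahler metric on $U\setminus D$ with ${\rm Ric}(\omega)=-\omega$. Put $u:=\log(\omega^n/\omega_h^n)$, so that $\omega=\omega_h+\ddbar u$. Then for some $c\in\R$ and all $k\in\N_0$,
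\begin{equation}\label{eq:main}
|\nabla^k_{\omega_h}(u+(n+1)\log(1+cx))|_{\omega_h}
=O_k\Bigl(x^{-\frac n2+\frac14-\frac k2}e^{-\frac{2\sqrt{\lambda_1}}{\sqrt x}}\Bigr)\quad\text{as }x\to0^+.
\end{equation}
Both the power of $x$ and the exponent $2\sqrt{\lambda_1}$ are optimal. In fact, there is a metric $\omega$ as above for which $O_k$ cannot be replaced by $o$ for any $c\in\R$ and any $k\in\N_0$.
\end{mtheorem}

As in \cite{FHJ}, the starting point is the result of \cite{DFS} that $u$ and its derivatives tend to zero. For the optimality statement we also use the existence theorem of \cite{DFS}. Apart from this, we quote only the maximum principle and interior Schauder estimates \cite{GT}.

\subsection*{Overview of the proof}

The only earlier proof that we know of is the original one in \cite{FHJ}. There, barriers and an expansion in powers of $x$ in the style of Jiang-Shi \cite{JS} first show that $u$ differs by $O(x^\infty)$ from a ``tangent cone'' $\psi_c=-(n+1)\log(1+cx)$. The linearized operator is then inverted mode by mode using Bessel functions, and the resulting formula is fed into a continuity argument with piecewise polynomial and piecewise exponential weights. We replace all of this by two observations.

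(A) The functions $\psi_c$ form a monotone family of exact solutions. By the comparison principle, the set of those $c$ for which the graphs of $u$ and $\psi_c$ meet over the slice $\{\sigma=s\}$ is a compact interval that shrinks as $s$ grows. If $c$ belongs to all of these intervals, then $u-\psi_c$ has a zero on every slice. Hence it is enough to estimate $w=u-\bar u$, where $\bar u$ is the average of $u$ over the slices. The radial part of the equation never has to be solved.

(B) The function $w$ satisfies an equation in divergence form. When this is tested against $w$, the radial error term drops out and the zeroth order term has a good sign. The nonlinearity only changes the Dirichlet energy by a factor $1+O(x)$. The result is a first order differential inequality for the energy, which is accurate enough to give both the exponent and the power in \eqref{eq:main}.

The technique in (B) is the energy method for Saint-Venant's principle, which goes back to Toupin \cite{Toupin} and Knowles \cite{Knowles}; see Oleinik-Yosifian \cite{OY} for second order equations on unbounded domains. Hein \cite[Prop 2.9]{Hein} applied this method to the Monge-Amp\`ere equation on Calabi-Yau ends, and in \cite[Lemma 3.5]{FHJ} it is applied to the derivative of $u$ along the circle action. In both cases the constant in the exponent is left unspecified. The point here is that, when applied to $u-\bar u$, the method loses nothing. Observation (A) is a nonlinear variant of the classical use of monotone maxima and minima over spheres near an isolated singularity, as in \cite{GS}. From \cite{FHJ} we also take the family $\psi_c$, the splitting by circle frequencies in Lemma \ref{lem:poincare}, and the idea of applying Schauder estimates at the scales $1$ and $\sqrt x$ on a covering space, in the manner of Cheng-Yau \cite{CY}.

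The evidence for optimality given in \cite{FHJ} is the behavior of solutions of the linearized equation. We treat the nonlinear equation by comparing a solution with its mirror image and bounding the difference from below by an explicit barrier.

\subsection*{Organization of the paper}

Section \ref{sec:prelim} collects the basic facts about the model and about differences of solutions. Sections \ref{sec:cone} and \ref{sec:decay} carry out (A) and (B), respectively, and together prove \eqref{eq:main}. Optimality is proved in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

For $s>0$ we write
\begin{equation}
X_s:=\{s\leq\sigma<\infty\},\qquad Y_s:=\{\sigma=s\},\qquad H(s):=s^{\frac n2-\frac14}e^{-2\sqrt{\lambda_1s}}.
\end{equation}
Thus the right-hand side of \eqref{eq:main} is $O_k(\sigma^{k/2}H(\sigma))$. Constants $C$ may depend on the solutions under consideration and may change from line to line, but they do not depend on $s$.

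\subsection{The model metric}\label{ss:metric}

Since $\ddbar\sigma=-\omega_D$, every function $\psi=\psi(\sigma)$ satisfies
\begin{align}
\omega_h+\ddbar\psi&=\Bigl(\frac{n+1}{\sigma}-\psi'\Bigr)\omega_D+\Bigl(\frac{n+1}{\sigma^2}+\psi''\Bigr)i\partial\sigma\wedge\dbar\sigma,\label{eq:radial1}\\
\frac{(\omega_h+\ddbar\psi)^n}{\omega_h^n}&=\Bigl(1-\frac{\sigma\psi'}{n+1}\Bigr)^{n-1}\Bigl(1+\frac{\sigma^2\psi''}{n+1}\Bigr).\label{eq:radial2}
\end{align}
By radial projection we identify each $Y_s$ with the unit circle bundle $Y\subset L$, which is compact and connected. The form $\alpha:=-{\rm Im}\,\partial\sigma$ is a connection form on $Y$, with $\alpha(\partial_\theta)=1$ for the generator $\partial_\theta$ of the circle action. Put $g_D:=2\omega_D(\cdot,J\cdot)$. The Riemannian Laplacian of $g_D$ is $\tr_{\omega_D}\ddbar$, so its first eigenvalue is $\lambda_1$. By \eqref{eq:radial1} with $\psi=0$,
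\begin{equation}\label{eq:g}
g:=\frac{2}{n+1}\,\omega_h(\cdot,J\cdot)=\frac{d\sigma^2+4\alpha^2}{\sigma^2}+\frac{g_D}{\sigma}.
\end{equation}
Norms, covariant derivatives and integrals refer to $g$ unless stated otherwise. The gradient $\nu:=\sigma\partial_\sigma$ of $\log\sigma$ has length $1$, so $\nabla_\nu\nu=0$. The area element of $Y_s$ is $s^{-n}d\mu$, where $d\mu$ is the volume element of the fixed metric $g_Y:=4\alpha^2+g_D$ on $Y$. In particular, $\Div\nu=-n$ and $X_s$ has finite volume.

Choose linear coordinates $z$ on the universal cover $\C^{n-1}$ of $D$ such that $\omega_D=\ddbar|z|^2$. The pullback of $L$ has a holomorphic frame of squared length $e^{|z|^2}$. Writing the fiber coordinate as $e^\zeta$, we identify the universal cover of $\{0<h<1\}$ with the Siegel domain $\{\sigma>0\}\subset\C^n$, where $\sigma=-|z|^2-2\,{\rm Re}\,\zeta$. The maps
\begin{equation}\label{eq:isom}
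(z,\zeta)\mapsto\bigl(z+a,\ \zeta-\bar a\cdot z-\tfrac12|a|^2+ib\bigr)\quad(a\in\C^{n-1},\ b\in\R),\qquad (z,\zeta)\mapsto(-z,\zeta)
\end{equation}
preserve $\sigma$, and the dilations $(z,\zeta)\mapsto(\kappa z,\kappa^2\zeta)$, $\kappa>0$, multiply $\sigma$ by $\kappa^2$. Together they generate a transitive group of holomorphic isometries preserving $d\log\sigma$. It follows that $|\nabla^k\log\sigma|$ is constant for each $k\geq1$.

\subsection{The model operator}

By \eqref{eq:g}, the Laplacian of $g$ is
\begin{equation}\label{eq:laplace}
\Delta=(n+1)\tr_{\omega_h}\ddbar=\nu^2-n\nu+\Delta_{Y_\sigma},
\end{equation}
and the Laplacian $\Delta_{Y_s}$ of the slice acts on circle-invariant functions as $s\Delta_{g_D}$. The following inequality is the only way in which $\lambda_1$ enters the proof of \eqref{eq:main}.

\begin{lemma}\label{lem:poincare}
If $s\geq4\lambda_1$ and $f\in C^\infty(Y_s)$ has mean zero, then $\int_{Y_s}|\nabla^{Y_s}f|^2\geq\lambda_1s\int_{Y_s}f^2$.
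\end{lemma}

\begin{proof}
Write $f=f_0+f_1$, where $f_0$ is the average of $f$ under the circle action. The action is isometric, so this splitting is orthogonal for both quadratic forms. The function $f_0$ comes from a function of mean zero on $D$, and so it satisfies the inequality by the definition of $\lambda_1$. The function $f_1$ has mean zero on each circle, so Wirtinger's inequality gives
\[
\int_{Y_s}|\nabla^{Y_s}f_1|^2\geq\frac{s^2}{4}\int_{Y_s}(\partial_\theta f_1)^2\geq\frac{s^2}4\int_{Y_s}f_1^2\geq\lambda_1s\int_{Y_s}f_1^2.\qedhere
\]
\end{proof}

\subsection{Results of Datar-Fu-Song}

\begin{definition}
A \emph{decaying solution} on $X_{s}$ is a function $u\in C^\infty(X_{s})$ such that
\begin{equation}\label{eq:MA}
\omega_h+\ddbar u>0,\qquad(\omega_h+\ddbar u)^n=e^u\omega_h^n,
\end{equation}
and $|\nabla^ku|\to0$ as $\sigma\to\infty$ for every $k\in\N_0$.
\end{definition}

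\begin{example}\label{ex:psi}
For $c>-s$, the function $\psi_c:=-(n+1)\log(1+c/\sigma)$ is a decaying solution on $X_s$. Indeed, \eqref{eq:MA} follows from \eqref{eq:radial1}--\eqref{eq:radial2}, and $\psi_c$ and all of its derivatives with respect to $\log\sigma$ are $O(\sigma^{-1})$. The corresponding metric is $\omega_{e^{-c}h}$.
\end{example}

The two parts of the next theorem are special cases of \cite[Thms 1.3--1.4]{DFS} and \cite[Thm 4.1]{DFS}, respectively; see also the summary in \cite[Section 2.3]{FHJ}. We will not need any rate of decay in (a).

\begin{theorem}[Datar-Fu-Song]\label{thm:DFS}
{\rm(a)} Under the hypotheses of the Main Theorem, $u$ is a decaying solution on $X_{s_0}$ for some $s_0>0$.

{\rm(b)} For all $s_0>0$ and $\beta\in C^\infty(Y_{s_0})$ there is a smooth solution $u$ of \eqref{eq:MA} on $X_{s_0}$ such that $u=\beta$ on $Y_{s_0}$ and $\omega_h+\ddbar u$ is complete. By {\rm(a)}, it is a decaying solution.
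\end{theorem}

\subsection{Differences of solutions}

Let $u_0,u_1$ be decaying solutions on $X_{s_0}$ and let $v:=u_1-u_0$. Integrating $\frac{d}{d\tau}\log(\omega_\tau^n/\omega_h^n)$ along the K\"ahler forms $\omega_\tau:=\omega_h+\ddbar(u_0+\tau v)$, we obtain
\begin{equation}\label{eq:P}
Pv=v,\qquad\text{where}\quad Pf:=\int_0^1\tr_{\omega_\tau}(\ddbar f)\,d\tau.
\end{equation}
With respect to $g$, the operator $P$ is uniformly elliptic and its coefficients are bounded to all orders.

\begin{lemma}\label{lem:diff}
{\rm(a)} Let $\Omega\subset X_{s_0}$ be the closure of an open set and let $f$ be smooth on $X_{s_0}$. Suppose that $Pf\leq f$ in $\Omega$, that $f\geq0$ on $\partial\Omega$, and that $\liminf_{\sigma\to\infty}f\geq0$. Then $f\geq0$ in $\Omega$.

{\rm(b)} Let $s\geq s_0$. If $u_0\leq u_1$ on $Y_s$, then $u_0\leq u_1$ on $X_s$. In any case, $\sup_{X_s}|v|=\max_{Y_s}|v|$.

{\rm(c)} For each $k\in\N_0$ there is a $C_k$ such that, whenever $0<r\leq1$ and $e^{-r}s\geq s_0$,
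\begin{equation}\label{eq:schauder}
\max_{Y_s}|\nabla^kv|\leq C_kr^{-k}\sup_{X_{e^{-r}s}}|v|.
\end{equation}
\end{lemma}

\begin{proof}
If (a) failed, then $f$ would attain a negative minimum at an interior point of $\Omega$, and there $Pf\geq0>f$. For (b), apply (a) with $\Omega=X_s$ to $v$ and to $\max_{Y_s}|v|\pm v$.

For (c), lift a point of $Y_s$ to the Siegel domain. On the ball of radius $r$ around the lift we have $\sigma\geq e^{-r}s$. Move the center of this ball to a fixed point by a holomorphic isometry. Then \eqref{eq:P} becomes a uniformly elliptic equation in a fixed chart, with uniform bounds on all derivatives of the coefficients, and \eqref{eq:schauder} is the scaled interior Schauder estimate \cite[Ch 6]{GT}.
\end{proof}

\section{Determination of the tangent cone}\label{sec:cone}

In this section we find the constant $c$ of the Main Theorem. The same argument gives a first decay estimate for $u$.

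\begin{proposition}\label{prop:cone}
Let $u$ be a decaying solution on $X_{s_0}$. Then there is a $c>-s_0$ such that $u-\psi_c$ has a zero on $Y_s$ for every $s\geq s_0$. Moreover, $|\nabla^ku|=O_k(\sigma^{-1})$ for all $k\in\N_0$.
\end{proposition}

\begin{proof}
Define $f:=\sigma(e^{-u/(n+1)}-1)$. Then $f>-\sigma$, and $u=\psi_c$ holds at a point if and only if $f=c$ there. Since $Y_s$ is compact and connected, $f(Y_s)$ is an interval $[a_s,b_s]$ with $a_s>-s$. As $\psi_c$ is strictly decreasing in $c$,
\begin{equation}\label{eq:trap}
\psi_{b_s}\leq u\leq\psi_{a_s}
\end{equation}
on $Y_s$. By Example \ref{ex:psi} and Lemma \ref{lem:diff}(b), \eqref{eq:trap} holds on all of $X_s$, which means that $f(X_s)\subset[a_s,b_s]$. So the intervals $[a_s,b_s]$ are nested, and we take $c$ in their intersection.

With $s=s_0$, \eqref{eq:trap} gives $u=O(\sigma^{-1})$. The derivative bounds follow from \eqref{eq:schauder} with $u_0=0$, $u_1=u$ and $r=1$.
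\end{proof}

\section{Decay of the remainder}\label{sec:decay}

We now prove \eqref{eq:main}. By Theorem \ref{thm:DFS}(a), $u$ is a decaying solution on some $X_{s_0}$. Let $\bar u(s)$ be the average of $u$ over $Y_s$ and put
\[
w:=u-\bar u(\sigma).
\]
We first bound $w$ in $L^2$ (Proposition \ref{prop:energy}), and then combine this with Proposition \ref{prop:cone} to bound $u-\psi_c$ pointwise. Throughout this section, $s$ is sufficiently large.

\subsection{The energy estimate}

\begin{proposition}\label{prop:energy}
We have $\int_Yw(s,\cdot)^2\,d\mu\leq CH(s)^2$.
\end{proposition}

\begin{proof}
\emph{The equation for $w$.} Since $\bar u$ is an average with respect to the fixed measure $d\mu$, the functions $\nu\bar u=\sigma\bar u'$ and $\nu^2\bar u=\sigma^2\bar u''+\sigma\bar u'$ are the averages of $du(\nu)$ and $\nabla^2u(\nu,\nu)$. They are therefore $O(\sigma^{-1})$ by Proposition \ref{prop:cone}. In particular, $w$ and $\nabla w$ are bounded. By \eqref{eq:radial1}, the form $\bar\omega:=\omega_h+\ddbar\bar u$ is $\omega_h+O(\sigma^{-1})$, and so is $\omega$. Hence the closed real $(n-1,n-1)$-form $T:=\sum_{j=0}^{n-1}\omega^j\wedge\bar\omega^{n-1-j}$ satisfies
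\begin{equation}\label{eq:T}
T=n\omega_h^{n-1}+O(\sigma^{-1}),\qquad \ddbar w\wedge T=\omega^n-\bar\omega^n.
\end{equation}
Define a field $A$ of symmetric endomorphisms by requiring that, for real functions $f_1,f_2$,
\[
\langle A\nabla f_1,\nabla f_2\rangle\,\omega_h^n=(n+1)\,{\rm Re}(i\partial f_1\wedge\dbar f_2)\wedge T.
\]
Then $A={\rm Id}+O(\sigma^{-1})$. Because $dT=0$, integration by parts against test functions shows that $\Div(A\nabla f)\,\omega_h^n=(n+1)\ddbar f\wedge T$ for all $f$. So \eqref{eq:T} says that
\[
\Div(A\nabla w)=(n+1)\bigl(e^u-\bar\omega^n/\omega_h^n\bigr).
\]
By \eqref{eq:radial2}, $\bar\omega^n/\omega_h^n$ is constant on $Y_s$. As $w$ has mean zero on $Y_s$, we may replace this constant by $e^{\bar u(s)}$ when we integrate against $w$. This gives the key inequality
\begin{equation}\label{eq:sign}
\int_{Y_s}w\Div(A\nabla w)=(n+1)\int_{Y_s}(u-\bar u)(e^u-e^{\bar u})\geq0.
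\end{equation}

\emph{Decay of the energy.} Let $\|\cdot\|$ denote the $L^2$ norm on $Y_s$, and define
\[
E(s):=\int_{X_s}\langle A\nabla w,\nabla w\rangle<\infty.
\]
Since $|\nabla\log\sigma|=1$,
\begin{equation}\label{eq:Eprime}
-sE'(s)=\int_{Y_s}\langle A\nabla w,\nabla w\rangle\geq(1-Cs^{-1})\|\nabla w\|^2.
\end{equation}
By Lemma \ref{lem:poincare},
\begin{equation}\label{eq:amgm}
\|\nabla w\|^2\geq\|\nu w\|^2+\lambda_1s\|w\|^2\geq2\sqrt{\lambda_1s}\,\|w\|\,\|\nu w\|.
\end{equation}
Apply the divergence theorem to $wA\nabla w$ on $X_s$. There is no contribution from infinity, because this field is bounded and the areas of the slices tend to zero. Using \eqref{eq:sign} and then \eqref{eq:amgm}, we get
\begin{equation}
E(s)\leq-\int_{Y_s}w\langle A\nabla w,\nu\rangle
\leq\|w\|\,\|\nu w\|+\frac Cs\|w\|\,\|\nabla w\|
\leq\frac{1+Cs^{-1}}{2\sqrt{\lambda_1s}}\|\nabla w\|^2.
\end{equation}
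Together with \eqref{eq:Eprime}, this yields $E'(s)\leq-(2\sqrt{\lambda_1}\,s^{-1/2}-Cs^{-3/2})E(s)$. Since $s^{-3/2}$ is integrable at infinity,
\begin{equation}\label{eq:Edecay}
E(s)\leq Ce^{-4\sqrt{\lambda_1s}}.
\end{equation}

\emph{Restriction to a slice.} Apply the divergence theorem to $\sigma^{1/2}w^2\nu$ on $X_s$, recalling that $\Div\nu=-n$ and that $Y_\sigma$ has area $O(\sigma^{-n})$. Using \eqref{eq:amgm} on each slice, we obtain
\[
s^{\frac12-n}\int_Yw(s,\cdot)^2\,d\mu=\int_{X_s}\sigma^{\frac12}\Bigl(\bigl(n-\tfrac12\bigr)w^2-2w\,\nu w\Bigr)\leq C\int_{X_s}|\nabla w|^2\leq CE(s).
\]
The proposition now follows from \eqref{eq:Edecay}, because $H(s)^2=s^{n-\frac12}e^{-4\sqrt{\lambda_1s}}$.
\end{proof}

\subsection{The pointwise estimate}

\begin{proof}[Proof of \eqref{eq:main}]
Let $c$ be as in Proposition \ref{prop:cone} and let $v:=u-\psi_c$. For large $R$ put
\[
m(R):=\sup_{X_{R^2}}|v|=\max_{Y_{R^2}}|v|;
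\]
the two expressions agree by Lemma \ref{lem:diff}(b). Take $s=R^2$ and $r=1/R$ in \eqref{eq:schauder}. Since $e^{-1/R}R^2\geq(R-1)^2$, we get
\begin{equation}\label{eq:deriv}
\max_{Y_{R^2}}|\nabla^kv|\leq C_kR^k\,m(R-1).
\end{equation}

Now restrict $v$ and $w$ to $Y_{R^2}$. They differ by a constant and $v$ has a zero, so $m(R)\leq2\max|w|$. By \eqref{eq:g}, the metric induced on this slice is at most $R^{-2}g_Y$. So \eqref{eq:deriv} shows that $v$, and hence $w$, is Lipschitz with respect to $g_Y$ with constant $C_1m(R-1)$. Compare $w$ with its average over a $g_Y$-ball of radius $\delta$, and bound this average by Cauchy-Schwarz and Proposition \ref{prop:energy}. This gives, for each $\delta>0$,
\begin{equation}\label{eq:recursion}
m(R)\leq2\max_{Y_{R^2}}|w|\leq2\delta C_1\,m(R-1)+C(\delta)H(R^2).
\end{equation}

By the definition of $H$,
\begin{equation}\label{eq:Hshift}
H((R-1)^2)\leq e^{2\sqrt{\lambda_1}}H(R^2).
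\end{equation}
Fix $\delta$ with $2\delta C_1e^{2\sqrt{\lambda_1}}\leq\frac12$. Then \eqref{eq:recursion} shows that $q(R):=m(R)/H(R^2)$ satisfies $q(R)\leq\frac12q(R-1)+C$ for all large $R$. As $q$ is bounded on compact intervals, it is bounded. By \eqref{eq:deriv} and \eqref{eq:Hshift}, we conclude that $|\nabla^kv|=O_k(\sigma^{k/2}H(\sigma))$, which is \eqref{eq:main}.
\end{proof}

\section{Sharpness of the rate}\label{sec:sharp}

In this section we complete the proof of the Main Theorem by exhibiting a solution that attains the rate in \eqref{eq:main}. The eigenspaces of a flat torus are spanned by characters, so there is a surjective homomorphism $t\colon D\to\R/2\pi\Z$ with $|dt|^2_{g_D}=\lambda_1$. Fix $s_0>0$. By Theorem \ref{thm:DFS}(b), there is a decaying solution $u$ on $X_{s_0}$ with $u=\sin t$ on $Y_{s_0}$, and $\omega_h+\ddbar u$ is a complete K\"ahler-Einstein metric.

\begin{proposition}\label{prop:sharp}
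For this solution there is a $\delta>0$ such that $\max_{Y_s}u-\min_{Y_s}u\geq\delta H(s)$ for all large $s$.
\end{proposition}

\begin{proof}
\emph{Symmetry.} By Lemma \ref{lem:diff}(b), a decaying solution is determined by its boundary values. Hence $u$ is circle-invariant, that is, $u=u(\sigma,z)$ with $z\in D$. For each $a\in D$, the functions $u(\sigma,\pm z+a)$ are again decaying solutions, because on the Siegel domain they are pullbacks of $u$ by compositions of the maps \eqref{eq:isom}. By uniqueness, $u$ is invariant under translation by $\ker t$, so $u=u(\sigma,t)$.

Let $P$ be the operator \eqref{eq:P} associated with the two solutions $u(\sigma,\pm t)$, and put
\[
v:=u(\sigma,t)-u(\sigma,-t),\qquad\Omega_s:=X_s\cap\{0\leq t\leq\pi\}.
\]
Then $Pv=v$. Moreover, $v=0$ for $t\in\{0,\pi\}$ and $v=2\sin t$ on $Y_{s_0}$. By Lemma \ref{lem:diff}(a), $v\geq0$ on $\Omega_{s_0}$, and by the strong maximum principle, $v>0$ for $0<t<\pi$.

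\emph{A barrier.} For $a\in\R$ we have
\begin{equation}\label{eq:nuH}
\nu(\sigma^{-a}H)=\bigl(\tfrac n2-\tfrac14-a-\sqrt{\lambda_1\sigma}\bigr)\sigma^{-a}H,
\end{equation}
where $H=H(\sigma)$. By \eqref{eq:laplace}, it follows that for $j\in\Z$,
\begin{equation}\label{eq:modes}
\Delta(\sigma^{-a}He^{ijt})=\bigl((1-j^2)\lambda_1\sigma+2a\sqrt{\lambda_1\sigma}+O(1)\bigr)\sigma^{-a}He^{ijt}.
\end{equation}
Define
\[
B:=H\cdot\Bigl((1+\sigma^{-\frac14})\sin t-\frac{\sigma^{-\frac34}}{12\sqrt{\lambda_1}}\cos2t\Bigr).
\]
We have $\ddbar t=0$ and $|dt|^2=\lambda_1\sigma$, while $d\log\sigma$ and $\ddbar\log\sigma$ are bounded. So \eqref{eq:nuH} and the chain rule give $|\ddbar B|=O(\sigma H)$. By Proposition \ref{prop:cone}, the forms $\omega_\tau$ in \eqref{eq:P} are $\omega_h+O(\sigma^{-1})$, and therefore $(n+1)PB=\Delta B+O(H)$. Using \eqref{eq:modes}, we obtain
\[
(n+1)(PB-B)=\frac{\sqrt{\lambda_1}}{4}\,\sigma^{\frac14}H\cdot(2\sin t+\cos2t)+O(H).
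\]
For $0\leq t\leq\pi$ we have $2\sin t+\cos2t=1+2\sin t\,(1-\sin t)\geq1$. Hence $PB\geq B$ on $\Omega_{s_1}$ for some $s_1>s_0$.

\emph{Comparison.} For $t\in\{0,\pi\}$ we have $B<0$. Thus $\partial\Omega_{s_1}\cap\{B\geq0\}$ is a compact subset of $Y_{s_1}\cap\{0<t<\pi\}$, where $v>0$. It follows that $v\geq\delta B$ on $\partial\Omega_{s_1}$ for some $\delta>0$. By Lemma \ref{lem:diff}(a) applied to $v-\delta B$, this holds throughout $\Omega_{s_1}$. At $t=\pi/2$ we have $B\geq H$, so $u(s,\frac\pi2)-u(s,-\frac\pi2)\geq\delta H(s)$ for all $s\geq s_1$.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
Let $u$ be the above solution. Suppose that for some $c\in\R$ and $k\in\N_0$, the function $f:=u-\psi_c$ satisfies $|\nabla^kf|=o(\sigma^{k/2}H)$. If $k\geq1$, we integrate along the flow lines of $\nu$, using that $|\nabla^{k-1}f|\to0$ at infinity. By \eqref{eq:nuH}, $-\nu(\sigma^{(k-1)/2}H)$ is asymptotic to $\sqrt{\lambda_1}\,\sigma^{k/2}H$, so
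\[
\max_{Y_s}|\nabla^{k-1}f|\leq\int_s^\infty\max_{Y_\sigma}|\nabla^kf|\,\frac{d\sigma}{\sigma}=o\bigl(s^{\frac{k-1}2}H(s)\bigr).
\]
By descending induction, $f=o(H)$. Since $\psi_c$ is constant on each slice, this contradicts Proposition \ref{prop:sharp}.
\end{proof}

\end{document}
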